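\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ost}{\Omega^{\mathrm{st}}}
\newcommand{\Opl}{\Omega^{\mathrm{pl}}}
\newcommand{\Otop}{\Omega^{\mathrm{top}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\St}{St}

\newtheorem{Theorem}{Theorem}
\newtheorem*{ShortOne}{Theorem 1}
\newtheorem*{ShortTwo}{Theorem 2}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}[Lemma]{Corollary}
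\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}

\title{Stable Bordism and Fundamental Classes\\ of All Homotopy Stratified Witt Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rabel constructed a bordism homology theory containing fundamental classes for those manifold homotopy stratified (MHSS) Witt spaces whose strata are widely spaced in dimension and whose links have vanishing Whitehead groups. Invariance of these classes under unstratified homeomorphisms requires further hypotheses. We remove all of these conditions by stabilizing the bordism theory. Every compact oriented MHSS Witt space obtains a fundamental class, represented by the identity map and invariant under all orientation-preserving homeomorphisms. We also prove that Siegel's piecewise linear Witt bordism is a natural retract of the new theory, with no primes inverted. Hence every such space has a topologically invariant fundamental class in Siegel's theory, and in particular has L-classes.
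\end{abstract}

\section{Introduction}

Thom's construction of L-classes needs a bordism-invariant signature and a transversality theorem. For piecewise linear (pl) singular spaces both are available, by work of Goresky--MacPherson \cite{GM1} and Siegel \cite{Siegel}. They combine into a generalized homology theory $\Opl_*$, the bordism theory of pl Witt spaces. For Quinn's manifold homotopy stratified sets (MHSS) \cite{QuinnHSS}, Friedman \cite{FriedmanPD} supplied a Witt condition and Poincar\'e duality. Transversality, however, meets obstructions in the K-theory of the fundamental groups of links, and the usual difficulties in low dimensions.

Rabel \cite{Rabel} proved transversality under two assumptions. The space must be \emph{$5$-gapped}: meeting strata differ in dimension by at least five. It must also have \emph{simple links}: $\mathrm{Wh}(\pi\times\Z^k)=0$ for all $k\geq0$ and all fundamental groups $\pi$ of homotopy links. From this he obtained a bordism homology theory with fundamental classes for such Witt spaces. These classes are invariant under an unstratified homeomorphism if, in addition, both spaces have no ``strange points'' and the intrinsic stratification is again $5$-gapped with simple links. Many pl Witt spaces are not covered. We obtain the same conclusions with none of these hypotheses.

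\begin{ShortOne}[Short version]
There is a generalized homology theory $\Ost_*$, realized as stable bordism of MHSS Witt spaces, in which the identity map of every compact oriented MHSS Witt space represents a fundamental class. This class is invariant under all orientation-preserving homeomorphisms and determines the signature.
\end{ShortOne}

\begin{ShortTwo}[Short version]
The natural map $\Opl_*\to\Ost_*$ is a split monomorphism of homology theories. Consequently every compact oriented MHSS Witt space has a homeomorphism-invariant fundamental class in Siegel's theory, which for pl spaces is the class of the identity.
\end{ShortTwo}

A stable $n$-cycle is a Witt space of dimension $n+k$ with a map to $\R^k$ whose zero set is compact. For manifolds or pl Witt spaces, transversality turns such a cycle back into an ordinary one. The device is borrowed from equivariant and derived bordism, see Br\"ocker--Hook \cite{BH} and Pardon \cite{Pardon}. It makes excision easy, and it moves the difficulty to the signature, which must now be defined for a zero set that cannot be made transverse. We resolve this by cutting the intersection complex instead of the space. The obstructions then lie in the negative K-groups of $\Q$, which vanish.

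The link between self-dual sheaves and topologically invariant characteristic classes is due to Cappell--Shaneson--Weinberger \cite{CSW}, see also \cite{Weinberger}, and we do not claim the topological invariance of L-classes as a new idea. Our algebraic arguments are closest to those of Woolf \cite{Woolf} and Ranicki--Weiss \cite{RW}. Woolf proves excision for Witt groups of constructible sheaves on polyhedra and compares these groups with $\Opl_*$. Ranicki and Weiss work with a finiteness condition like the one in \S\ref{sec:IC}. They prove excision for objects generated by singular simplices, and pass to retracts of such objects after inverting $2$. Fundamental classes in L-homology for pl spaces are constructed in \cite{BLM}. To change stratifications we use Quinn's intrinsic skeleta \cite{QuinnIS} and the half-intrinsic cylinders of \cite{FriedmanB,Rabel}.

We do not decide whether \emph{unstabilized} bordism of all MHSS Witt spaces satisfies excision; see Remark~\ref{rmk:open}.

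\section{Definitions and Statement of Results}\label{sec:defs}

Let $X=X^m\supset X^{m-1}\supset\dots\supset X^{-1}=\emptyset$ be a locally compact separable metric space, filtered by closed subsets, such that each stratum $X_s=X^s-X^{s-1}$ is a topological $s$-manifold without boundary. Quinn's axioms ask that, for $s<t$, the stratum $X_s$ be tame in $X_s\cup X_t$ and that the evaluation $\mathrm{holink}(X_s\cup X_t,X_s)\to X_s$ be a fibration. We have to pass to open subsets, so we allow strata with infinitely many components and use the axioms in a local form. Write $I=[0,1]$.

\begin{Definition}\label{def:MHSS}
$X$ is an \emph{MHSS} if for each $x\in S=X_s$ there are an open neighborhood $U\subset X$, a chart of $S$ at $x$, an open cube $B\subset\R^s$ about $0$, and maps $r:U\times I\to X$ and $h:U\times B\to X$ such that:
\begin{itemize}
\item[(T)] $r_0$ is the inclusion, $r_t$ fixes $U\cap S$, $r_1(U)\subset S$, and $r_t(y)$ lies in the stratum of $y$ for $t<1$;
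\item[(H)] $h(y,0)=y$, $h(y,v)$ lies in the stratum of $y$, and $h(y,v)=y+v$ in the chart for $y\in U\cap S$.
\end{itemize}
\end{Definition}

By Lemma~\ref{lem:local}, these conditions imply Quinn's axioms, and every MHSS in the sense of \cite{Rabel} satisfies them. They clearly pass to open subsets and products.

Sheaves are sheaves of $\Q$-vector spaces, complexes are bounded, functors are derived, and $D$ is Verdier duality. Let $\IC^{\bar m}$ and $\IC^{\bar n}$ be the Deligne complexes \cite{GM2} of the lower and upper middle perversity, normalized to be $\Q$ in degree $0$ on the top stratum.

\begin{Definition}
An \emph{MHSS Witt space}, or \emph{Witt space} for short, is an MHSS with dense, oriented top stratum and no stratum of codimension one, on which $\IC^{\bar m}\to\IC^{\bar n}$ is an isomorphism. We write $\IC_X$ for this complex. A \emph{Witt space with boundary} is a pair $(X,\partial X)$ such that $X-\partial X$ and $\partial X$ are Witt spaces and $\partial X$ is closed with a stratified collar. Boundaries are oriented with the outward direction first.
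\end{Definition}

This includes the Witt spaces used in \cite{Rabel}, because on them singular intersection chains compute the Deligne complex \cite{FriedmanPD}. A homeomorphism of Witt spaces \emph{preserves orientation} if it does so on the dense open set of top-stratum points that it sends to the top stratum.

Let $\Otop_*(Z,A)$ be the ordinary bordism groups of all compact Witt spaces with boundary over a pair $(Z,A)$. The cycles and bordisms of Rabel's theory are of this kind, so his theory maps to $\Otop_*$.

\begin{Definition}\label{def:stable}
Let $(Z,A)$ be a pair of topological spaces. An \emph{$n$-chain} over $(Z,A)$ is a triple $\xi=(X,p,f)$, where $X$ is a Witt space with boundary of dimension $n+k$ for some $k\geq 0$, and $p:X\to\R^k$ and $f:X\to Z$ are continuous maps, such that
\[
\supp\xi:=p^{-1}(0)-\inte f^{-1}(A)
\]
is compact. It is a \emph{cycle} if $\partial X=\emptyset$. The restriction of a chain to $\partial X$ is a cycle, which is said to \emph{bound}. The \emph{stabilization} of $\xi$ is $(\R\times X,(t,p),f)$, where $t$ is the first coordinate.

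Two cycles $\xi,\xi'$ are \emph{stably bordant} if, after both are stabilized to some common $k$, the cycle $\xi\sqcup-\xi'$ bounds. The set of stable bordism classes of $n$-cycles is $\Ost_n(Z,A)$.
\end{Definition}

For a Witt space with boundary put $X^+=X\cup[0,\infty)\times\partial X$, and extend maps on $X$ constantly along the added rays. If $X$ is compact, a map $(X,\partial X)\to(Z,A)$ makes $X^+$ a cycle with $k=0$.

\begin{Theorem}\label{thm:main}
$\Ost_*$ is a generalized homology theory on pairs of topological spaces, with the following properties.
\begin{enumerate}[(1)]
\item It is a module over the oriented topological bordism ring $\Omega_*^{\mathrm{STOP}}(\pt)$. The rule $X\mapsto X^+$ defines natural maps $\Otop_*\to\Ost_*$ and $\iota:\Opl_*\to\Ost_*$ commuting with boundary operators.
\item Every compact $n$-dimensional MHSS Witt space has a fundamental class $[X]\in\Ost_n(X,\partial X)$, represented by the identity map.
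\item $g_*[X]=[Y]$ for every orientation-preserving homeomorphism $g:(X,\partial X)\to(Y,\partial Y)$, stratified or not.
\item There is a homomorphism $w:\Ost_*(Z)\to W(\Q)$ to the Witt group of $\Q$ such that, for closed $X$, $w[X]$ is the class of the intersection form of $X$. In particular the signature of $w[X]$ is the signature of $X$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{thm:retract}
There is a transformation of homology theories $\rho:\Ost_*\to\Opl_*$ with $\rho\iota=\id$. For closed Witt spaces it satisfies $\rho[X\times Y]=\rho[X]\times\rho[Y]$.
\end{Theorem}

Thus (3) and (4) also hold for the classes $\rho[X]$ in Siegel's theory, whose cycles are compact and unstabilized.

\begin{Corollary}\label{cor:L}
\leavevmode
\begin{enumerate}[(a)]
\item The class of the identity in $\Opl_n(P,\partial P)$ is an oriented homeomorphism invariant of a compact pl Witt space $P$.
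\item A pl Witt cycle that bounds a compact MHSS Witt space over $(Z,A)$ also bounds a pl Witt space over $(Z,A)$.
\item Every closed MHSS Witt space has L-classes $L_*(X)\in H_*(X;\Q)$, invariant under all orientation-preserving homeomorphisms. They agree with the Goresky--MacPherson--Siegel classes for pl spaces and with the classes of \cite{Rabel} where those are defined.
\end{enumerate}
\end{Corollary}

\begin{Example}
The theorems apply to all compact oriented topological Witt pseudomanifolds. These include compact pure-dimensional complex varieties, whose strata often differ in dimension by two. They also include orbit spaces of orientation-preserving locally linear actions of finite groups on closed manifolds. The links of such orbit spaces can be lens spaces with group $\Z/5$, for which $\mathrm{Wh}\neq0$.
\end{Example}

Parts (1)--(3) of Theorem~\ref{thm:main} are proved in \S\ref{sec:IC}--\S\ref{sec:strat}. The main technical step is in \S\ref{sec:cut}. It is used in \S\ref{sec:pl} to prove Theorem~\ref{thm:retract} and part (4), and the corollary is deduced in \S\ref{sec:L}.

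\section{Intersection Complexes}\label{sec:IC}

Our cycles are not compact and are not assumed to have the approximate tubular neighborhoods used in \cite{FriedmanPD}, so we derive the duality that we need from (T) and (H). All spaces carrying sheaves are locally compact, separable metric and finite-dimensional. For the general formalism see \cite{KS}.

\begin{Definition}
A complex $F$ on $Y$ is of \emph{finite type} if every open neighborhood $U$ of a point contains an open neighborhood $V$ of that point such that $H^*(U;F)\to H^*(V;F)$ has finite rank.
\end{Definition}

The next lemma is classical and goes back to Wilder; compare \cite[V.3]{Borel} and \cite[II.17]{Bredon}. We write $K\Subset K'$ if $K$ has compact closure contained in $\inte K'$.

\begin{Lemma}\label{lem:ft}
Let $F$ be of finite type. Then $H^*(K';F)\to H^*(K;F)$ has finite rank for compact $K\Subset K'$, and $H^*_c(U;F)\to H^*_c(U';F)$ has finite rank for open $U\Subset U'$. Finite type is preserved by cones, summands, proper direct images, $\boxtimes$ and $D$. For $F,G$ of finite type, $F\cong DDF$ and $DF\boxtimes DG\cong D(F\boxtimes G)$.
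\end{Lemma}

\begin{proof}
We use the following observation. Given maps between exact sequences $A_i\to B_i\to C_i$, $i=1,2,3$, if $C_1\to C_2$ and $A_2\to A_3$ have finite rank, then so does $B_1\to B_3$.

Assume the first claim in degree $q-1$ and fix an open set $O$. Consider the compact sets $K$ having a compact neighborhood $K_1\subset O$ for which $H^q(O;F)\to H^q(K_1;F)$ has finite rank. Every point of $O$ has a neighborhood of this kind. By Mayer--Vietoris and the observation, the family is closed under finite unions. So it contains all compact subsets of $O$, which proves the first claim by induction.

For the second claim choose open sets $U=U_1\Subset U_2\Subset U_3\Subset U'$ and compact sets $U_3\subset K_3\Subset K_2\Subset K_1$. Apply the observation to $H^{q-1}(K_i-U_i)\to H^q_c(U_i)\to H^q(K_i)$.

The observation also handles cones, and summands are clear. Proper direct images and $\boxtimes$ follow from the first claim and the K\"unneth formula for compact sets. The case of $D$ follows from $H^q(U;DF)=H_c^{-q}(U;F)^*$.

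As $U$ and $K$ range over the open and the compact neighborhoods of $y$, the inverse systems $H_c^{-q}(U;DF)$ and $H^{-q}_K(Y;DF)=H^q(K;F)^*$ are interleaved. So $\Hs^q(DDF)_y=\varinjlim H^q(K;F)^{**}$. This equals $\Hs^q(F)_y$, since the transition maps have finite rank. For the same reason
$H_c^*(U;F)^*\otimes H_c^*(V;G)^*\to(H_c^*(U;F)\otimes H^*_c(V;G))^*$
is an isomorphism in the limit, which gives the last claim.
\end{proof}

Let $X$ be an MHSS. In the notation of Definition~\ref{def:MHSS}, with $x=0$ in the chart, put
\[
c_t(y)=h\big(r_t(y),-t\,r_1(y)\big)\qquad\text{for $y$ near $x$.}
\]
This contracts a neighborhood of $x$ to $x$, fixes $x$, and preserves strata for $t<1$. In particular $X$ is a Euclidean neighborhood retract (ENR). A complex on $X$ is \emph{constructible} if its cohomology sheaves are locally constant of finite rank on the strata.

\begin{Lemma}\label{lem:constr}
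Constructible complexes on an MHSS are of finite type and have constructible duals. If $S$ is the lowest stratum and $j:X-S\to X$ is the inclusion, then $j_*$ preserves constructibility.
\end{Lemma}

\begin{proof}
Let $F$ be constructible, and given $U\ni x$ choose $V\ni x$ with $c(V\times I)\subset U$. On each track the cohomology sheaves of $c^*F$ are constant over $[0,1)$, and $H_c^*([0,1))=0$. By proper base change, restriction to $t=1$ is an isomorphism on $H^*(V\times I;c^*F)$. Since $c_1$ is constant, $H^*(U;F)\to H^*(V;F)$ factors through $H^*(F_x)$. So $F$ is of finite type.

For the other claims we use induction on the number of strata. Let $F$ be constructible on $X-S$, and write $V^\circ=V-S$. By induction $j_!DF$ is constructible, so $j_*F=D(j_!DF)$ is of finite type. Put $\Hs=\Hs^q(j_*F)|_S$.

\emph{The stalks of $\Hs$ are finite-dimensional.} Let $V\ni x$ be open and relatively compact in the domain of $c$. Let $\alpha\in H^q(N^\circ;F)$ for some open $N\ni x$. Choose $t<1$ with $c_t(V)\subset N$. The homotopy preserves strata on $[0,t]$, so it transports $c_t^*\alpha$ to a class in $H^q(V^\circ;F)$. This class agrees with $\alpha$ on any neighborhood of $x$ whose tracks stay in $N$. Thus $H^q(V;j_*F)\to\Hs_x$ is onto. It also has finite rank.

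\emph{$\Hs$ is locally constant.} On $U^\circ\times B$ we have $h^*F\cong\pr^*F$ by \cite[2.7.8]{KS}. Base change gives a morphism
\[
h^*j_*F\longrightarrow(j\times\id)_*\pr^*F\cong\pr^*j_*F,
\]
which is the identity on $U\times0$. For $y,y'$ in a small cube of $S$ we obtain maps $\theta_{y,y'}:\Hs_{y'}\to\Hs_y$. They form a morphism of sheaves in $(y,y')$, and $\theta_{y,y}=\id$. For fixed $y$, the family $y'\mapsto\theta_{y,y'}\theta_{y',y}$ is an endomorphism of a constant sheaf on a connected set, so it is the identity. Hence all $\theta_{y',y}$ are isomorphisms, and they trivialize $\Hs$.

Finally, if $G$ is constructible on $X$ and $i:S\to X$ is the inclusion, then $DG$ is an extension of the constructible complexes $j_*Dj^*G$ and $i_*Di^*G$.
\end{proof}

\begin{Lemma}\label{lem:IC}
Let $X$ be an $m$-dimensional MHSS with dense oriented top stratum and no stratum of codimension one.
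\begin{enumerate}[(i)]
\item $X$ is Witt if and only if there is a constructible complex $E$ in degrees $\geq0$, equal to $\Q$ on the top stratum, with $E\cong DE[-m]$ and $\dim\supp\Hs^q(E)\leq m-2q-2$ for $q>0$. In that case $E\cong\IC_X$.
\item If $X$ is Witt, the orientation extends to a unique morphism $\IC_X\to D\IC_X[-m]$, and this is a symmetric isomorphism. The complexes $\IC_X$ of two Witt stratifications of the same space are canonically isomorphic, and isometric if the orientations agree.
\item Products of Witt spaces are Witt, and $\IC_{X\times Y}=\IC_X\boxtimes\IC_Y$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The Deligne complexes are constructible by Lemma~\ref{lem:constr}. Among extensions of $\Q$, the one of perversity $\bar p$ is characterized as follows \cite[\S3]{GM2}: for the inclusion $i$ of the stratum of codimension $c\geq2$, the complex $i^*E$ lies in degrees $\leq\bar p(c)$ and $i^!E$ lies in degrees $\geq\bar p(c)+2$. On constructible complexes $D[-m]$ exchanges $i^*$ with $i^!$ and degree $q$ with degree $c-q$. Hence $D\IC^{\bar m}[-m]\cong\IC^{\bar n}$, which gives one direction. Conversely, the support condition is the condition on $i^*E$ for $\bar m$, and self-duality gives the condition on $i^!E$ for $\bar n$. So $E$ satisfies the axioms for both perversities.

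(ii) Let $E,E'$ belong to two Witt stratifications, possibly equal, and let $R$ be the intersection of the top strata. On $X-R$ the sheaf $\Hs^q(E)\otimes\Hs^{q'}(E')$ has support of dimension at most $m-2-q-q'$. So $H_c^i(X-R;E\otimes E')=0$ for $i\geq m-1$, and
\[
\Hom(E,DE'[-m])=H^m_c(X;E\otimes E')^*=H_c^m(R;\Q)^*.
\]
Thus morphisms from $E$ to $DE'[-m]\cong E'$ extend uniquely from $R$. All assertions follow.

(iii) By Lemma~\ref{lem:ft}, the complex $\IC_X\boxtimes\IC_Y$ satisfies (i).
\end{proof}

\section{Stable Cuts and Bordism Theories}\label{sec:bordism}

Being a Witt space is a local condition, so chains can be glued along boundary components. The support of the result is a closed subset of the union of the supports. Hence stable bordism is an equivalence relation, and $\Ost_n(Z,A)$ is an abelian group under disjoint union, functorial in $(Z,A)$. We will use three moves on a cycle $\xi=(X,p,f)$.

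\emph{Homotopy.} A homotopy of $(p,f)$ with compact support in $I\times X$ does not change $[\xi]$.

\emph{Shrinking.} Replacing $X$ by an open neighborhood $X'$ of $\supp\xi$ does not change $[\xi]$. A bordism is $[0,1)\times X\cup\{1\}\times X'$.

\emph{Linear change.} Composing $p$ with $L\in GL_k(\R)$ multiplies $[\xi]$ by the sign of $\det L$. Indeed, by stabilization and homotopy it suffices to consider the reflection of the new coordinate, and this reverses the orientation of $\R\times X$.

Now let $u:X\to\R$ be any continuous function. The shear $(t,x)\mapsto(t-u(x),x)$ is a stratified homeomorphism, so the cycle
\[
\xi^u=(\R\times X,\,(p,u-t),\,f)
\]
represents $\pm[\xi]$. It can be cut along $\{0\}\times X$, whatever the links of $X$ are. The \emph{stable cut} $\xi^u_\leq$ is its restriction to $(-\infty,0]\times X$. The zero set of $\xi^u_\leq$ is a copy of $\{p=0,\ u\leq0\}$, and its boundary is $(X,(p,u),f)$.

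\begin{Lemma}\label{lem:homology}
$\Ost_*$ is a generalized homology theory.
\end{Lemma}

\begin{proof}
Homotopy invariance is the first move. Additivity follows from compactness of supports and shrinking. If $\overline B\subset\inte A$, deleting $f^{-1}(\overline B)$ from cycles and chains gives an inverse of $\Ost_*(Z-B,A-B)\to\Ost_*(Z,A)$. This is excision.

\emph{The boundary operator.} Put $O=\inte f^{-1}(A)$. Call $u$ \emph{admissible} if $u<0$ on $\supp\xi$ and $\{p=0,\ u\leq0\}$ is compact. Such functions exist and form a convex set. Define
\[
\partial[\xi]=[O,(p,u),f]\in\Ost_{n-1}(A).
\]
By homotopy this is independent of $u$, and it commutes with stabilization. If $\xi$ bounds a chain, the same formula applied to that chain shows that a shrinking of $(O,(p,u),f)$ bounds over $A$. So $\partial$ is well defined and natural.

\emph{Exactness at $\Ost_{n-1}(A)$.} Over $Z$, a representative of $\partial[\xi]$ bounds $\xi^u_\leq$. Conversely, let a cycle $\eta$ over $A$ bound a chain $Y$ over $Z$. Then $Y^+$ is a cycle over $(Z,A)$. With $s$ the coordinate on the added rays, the function
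\begin{equation}\label{eq:u}
u=-1\ \text{ on }Y,\qquad u=s-1\ \text{ on }[0,\infty)\times\partial Y
\end{equation}
is admissible. Shrinking to the rays shows that $\partial[Y^+]=\pm[\eta]$.

\emph{Exactness at $\Ost_n(Z,A)$.} For a cycle over $Z$ the function $u=-1$ is admissible, so $\partial$ vanishes on it. Conversely, suppose after stabilizing that $(O,(p,u),f)$ bounds a chain $Y$ over $A$. Delete $\{0\}\times(X-O)$ from $\xi^u_\leq$ and glue on $-Y$. The result has compact zero set and no boundary, so it is a cycle over $Z$. Over $(Z,A)$, both it and $\xi^u$ shrink to $(-\infty,0)\times X$.

\emph{Exactness at $\Ost_n(Z)$.} A cycle over $A$ has empty support over $(Z,A)$. Conversely, let a cycle $\xi$ over $Z$ bound a chain $\eta=(Y,q,g)$ over $(Z,A)$. Choose $u:Y\to\R$ with $\{u\leq0\}$ compact, negative on $\supp\eta$ and on the zero set of $\xi$. The zero set of $\eta^u_\leq$ is compact and misses the corner $\{0\}\times\partial Y$. Deleting this corner gives a chain over $Z$ whose boundary has two parts. The part $(-\infty,0)\times\partial Y$ is a shrinking of $\pm\xi^u$. The part $\{0\}\times(Y-\partial Y)$ has its zeros in $\inte g^{-1}(A)$, so it shrinks to a cycle over $A$.
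\end{proof}

\section{Change of Stratification}\label{sec:strat}

After five stabilizations all strata have dimension at least five. This is why strange points and low dimensions cause no trouble. We use the following consequence of Quinn's isotopy extension theorem \cite[\S1]{QuinnHSS}: if an MHSS has no strata of dimension $\leq4$, then any two points in one component of a stratum have homeomorphic pointed neighborhoods. The next lemma recovers the intrinsic stratification of \cite{QuinnIS} and adds the Witt condition.

\begin{Lemma}\label{lem:intrinsic}
Let $X$ be a Witt space with $X^4=\emptyset$. There is a Witt stratification $|X|$, depending only on the underlying oriented space, such that $|X|^i\subset X^i$ for all $i$ and each component of a stratum of $X$ lies in a stratum of $|X|$.
\end{Lemma}

\begin{proof}
Call two points equivalent if they have homeomorphic pointed neighborhoods. Each class is a union of components of strata. Let $d(x)$ be the dimension of the class of $x$, that is, the largest dimension of these components. Put $|X|^i=\{d\leq i\}$.

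Call $x$ generic if $x\in X_{d(x)}$. Near a generic point, $d=d(x)$ on the stratum of $x$ and $d>d(x)$ off it. The maps in (T) and (H) at $x$ also serve for the new filtration, because $d$ is constant on components of strata. Every point is equivalent to a generic one, and $d$ is invariant under local homeomorphisms. Hence the new skeleta are closed, the new strata are manifolds, and (T) and (H) hold everywhere.

Let $m=\dim X$. The function $d$ omits the value $m-1$. The orientation extends to the new top stratum, since the added set has dimension $\leq m-2$. By Lemma~\ref{lem:IC}(ii), $\IC_X$ is invariant under local homeomorphisms. Comparison with generic points shows that it is constructible for $|X|$ and equal to $\Q$ on the new top stratum. So $|X|$ is Witt by Lemma~\ref{lem:IC}(i).
\end{proof}

\begin{Lemma}\label{lem:indep}
The class of a cycle $(X,p,f)$ depends only on $p$, $f$ and the oriented topological space underlying $X$.
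\end{Lemma}

\begin{proof}
Stabilize until $X^4=\emptyset$. It suffices to find a bordism from $X$ to $|X|$. Stratify $[-1,1]\times X$ by the sets
\[
[-1,0)\times S,\qquad\{0\}\times S,\qquad(0,1]\times S',
\]
where $S$ and $S'$ run over the singular strata of $X$ and $|X|$, and let the remainder be the top stratum. Since $|X|^i\subset X^i$, the frontier of each piece lies in pieces of smaller dimension. So the skeleta are closed and the singular strata are manifolds, of codimension at least two. The top stratum is open in that of $[-1,1]\times|X|$.

Conditions (T) and (H) need checking only at points $(0,x)$ with $x\in S$. There we use
\[
((s,y),t)\mapsto((1-t)s,r_t(y)),\qquad((s,y),v)\mapsto(s,h(y,v)).
\]
Apart from the time $t=1$, both maps preserve the sign of $s$ and the component of the stratum of $X$ containing $y$. So they preserve the new strata.

The pullback of $\IC_X$ satisfies Lemma~\ref{lem:IC}(i) on the interior. Hence the cylinder is a Witt space, and with the pulled back maps $p,f$ it is the required chain.
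\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts (1)--(3)]
The homology axioms are Lemma~\ref{lem:homology}. A closed oriented manifold $M$ acts by $X\mapsto X\times M$.

Suppose that $(X,\partial X)\to(Z,A)$ is an ordinary boundary. Then $\partial Y=X\cup_{\partial X}X'$ for a compact $Y$ over $Z$, with $X'$ mapped to $A$. The cycle $\partial Y$ bounds. It shrinks to the union of $X$ and an open collar in $X'$, and this is $X^+$ after a homotopy within $A$. So $X\mapsto X^+$ is well defined on $\Otop_*$. It is also well defined on $\Opl_*$, since the choice of stratification is irrelevant by Lemma~\ref{lem:indep}. Using \eqref{eq:u}, we see that $\partial[X^+]$ is the stabilization of $\partial X$. This proves (1) and (2).

For (3), extend $g$ to a homeomorphism $X^+\to Y^+$. Then $g_*[X]$ and $[Y]$ are represented by the same cycle with two stratifications, and Lemma~\ref{lem:indep} applies.
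\end{proof}

\section{Cutting Complexes of Sheaves}\label{sec:cut}

Let $\F(Y)$ be the category of complexes of finite type on $Y$ with compact support. It is essentially small, since stalks have countable dimension. Direct image along any continuous map preserves these categories and commutes with $D$.

Restricting a complex to an open set and extending by zero usually destroys finite type. The next lemma provides a substitute. The extra summand $F[1]$ is the algebraic form of Mather's trick \cite{Mather} of crossing with a circle.

\begin{Lemma}\label{lem:cut}
Let $F$ be of finite type on an ENR $Y$, and let $C\subset Y$ be closed with $C\cap\supp F$ compact. Then there are $G\in\F(Y)$ and a morphism $G\to F\oplus F[1]$ that restricts to an isomorphism on $C$.
\end{Lemma}

\begin{proof}
Embed $Y$ as a closed retract of an open set in $\R^N$, with retraction $r$. A solution there for $r^{-1}(C)$ pushes forward under $r_!$ to a solution on $Y$. So assume that $Y$ is open in $\R^N$, with the maximum norm.

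Let $j:V=Y-C\to Y$ be the inclusion, and put $d(x)=\min(1,\dist(x,\R^N-V))$. Choose a positive pl function $\delta\leq d/10$ on $V$, and extend it by zero over $C$. Let $B_\lambda=[-\lambda,\lambda]^N$. The map
\[
\pi:Y\times B_1\to Y,\qquad\pi(y,v)=y+\delta(y)v,
\]
is proper, and $\pi^{-1}(V)=V\times B_1$. For a complex $E$ on $V$ and $0\leq\lambda\leq1$ put $T_\lambda E=\pi_*(E\boxtimes\Q_{B_\lambda})$. Its stalk at $x$ is the cohomology of $E$ on the compact set
\[
K_x^\lambda=\{y\in V:|x-y|\leq\lambda\delta(y)\}.
\]
There are restriction maps $T_\lambda\to T_{\lambda'}$ for $\lambda>\lambda'$. Write $T=T_1$ and $\epsilon:T\to T_0=\id$.

Call a complex on $V$ \emph{polyhedral} if it is constructible for some locally finite pl triangulation of $V$. These complexes form a triangulated subcategory and are of finite type. They are preserved by $T$, because $\{(y,x):|x-y|\leq\delta(y)\}$ is a polyhedron in $V\times V$. In Steps 1--3 we write $F$ for $F|_V$.

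\emph{Step 1: $\epsilon_F:TF\to F$ factors through a polyhedral complex.}
Let $\lambda'<\kappa<\lambda$. For a simplex $\sigma$ of a triangulation of $V$, with closed star $\St\sigma$, put
\[
K_\sigma^\nu=\{y\in V:\dist(y,\St\sigma)\leq\nu\delta(y)\}.
\]
Choose the triangulation so fine that $K_\sigma^\kappa\subset K_x^\lambda$ for all $x\in\St\sigma$. Since $K_\sigma^{\lambda'}\Subset K_\sigma^\kappa$, the space
\[
M(\sigma)=\im\big(H^q(K_\sigma^\kappa;F)\to H^q(K_\sigma^{\lambda'};F)\big)
\]
is finite-dimensional by Lemma~\ref{lem:ft}. Restriction gives maps $M(\sigma)\to M(\tau)$ when $\sigma$ is a face of $\tau$, and these define a polyhedral sheaf $M$. For $x$ in the open simplex $\sigma$ we have restrictions
\[
H^q(K_x^\lambda;F)\to M(\sigma)\to H^q(K_x^{\lambda'};F).
\]
They are morphisms of sheaves. For the first, a class on $K^\lambda_x$ extends to a neighborhood, which contains $K^\lambda_{x'}$ for $x'$ near $x$. For the second, $K^{\lambda'}_\sigma$ contains $K^{\lambda'}_{x'}$ for all $x'\in\St\sigma$. Thus each $\Hs^q(T_\lambda F)\to\Hs^q(T_{\lambda'}F)$ vanishes in the Verdier quotient by the polyhedral complexes.

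All the complexes $T_\lambda F$ have cohomology in a fixed range of, say, $l$ degrees. A composite of $l$ restriction maps therefore vanishes in the quotient. Indeed, there the first map factors through the truncation that omits the top degree, and induction applies to the truncations of the remaining maps. Since $\epsilon_F$ is such a composite, it factors as
\[
TF\xrightarrow{\ a\ }P\xrightarrow{\ b\ }F\qquad\text{with $P$ polyhedral.}
\]
The support of $TF$ lies in the open set $\{x\in V:\dist(x,\supp F)<d(x)\}$. We may restrict $P$ to a small open neighborhood of $\supp TF$ with polyhedral complement and extend by zero, since $a$ lifts to this complex. So we may assume that $\supp P$ lies in the same open set. Then
\begin{equation}\label{eq:supp}
\dist(x,\supp F)\leq2d(x)\qquad\text{for }x\in\supp P\cup\supp TP.
\end{equation}

\emph{Step 2: behavior near $C$.}
Call a complex $E$ on $V$ \emph{negligible} if $j_!E\to j_*E$ is an isomorphism and $j_!E$ is of finite type on $Y$. Negligible complexes form a thick subcategory. We claim that for $E$ of finite type on $V$, the fiber $E'=\pi_*(E\boxtimes\Q_{B_1-0})$ of $\epsilon_E$ is negligible.

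It is of finite type on $V$. Given an open neighborhood $U$ of $z\in C$, choose open neighborhoods $U_1,U_2$ of $z$ with
\[
\pi^{-1}(U_2)\subset U_1\times B_1\subset\pi^{-1}(U).
\]
This is possible because $\pi$ is proper and $\pi^{-1}(z)=\{z\}\times B_1$. The restriction $H^*(U;j_!E')\to H^*(U_2;j_!E')$ factors through $H^*(U_1\times B_1;j_!E\boxtimes\Q_{B_1-0})$, which is zero since $H^*(B_1,0)=0$. In the same way $H^*(U\cap V;E')\to H^*(U_2\cap V;E')$ is zero. This proves the claim.

\emph{Step 3: a polyhedral model.}
Put $e=a\circ T(b):TP\to P$ and form a triangle
\[
TP\xrightarrow{\ \epsilon_P-e\ }P\longrightarrow Q\longrightarrow TP[1].
\]
The complex $Q$ is polyhedral. We have $b\epsilon_P=\epsilon_FT(b)=be$, so $b$ extends to $Q\to F$. There is also the composite $Q\to TP[1]\to F[1]$ given by $b\epsilon_P$. Together these define $\gamma:Q\to F\oplus F[1]$.

Modulo negligible complexes, $\epsilon_F$ and $\epsilon_P$ are invertible. There $s=a\epsilon_F^{-1}$ is a section of $b$, and $e\epsilon_P^{-1}=sb$. So $P$ splits as $F\oplus J$, and $\epsilon_P-e$ becomes $0\oplus\id_J$. Hence $Q$ becomes $F\oplus F[1]$, and $\gamma$ becomes a triangular matrix with identities on the diagonal. Therefore the cone $E$ of $\gamma$ is negligible.

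\emph{Step 4: gluing.}
On $Y$, let $\bar Q$ be the fiber of the adjoint morphism $F\oplus F[1]\to j_*E=j_!E$. It is of finite type, restricts to $Q$ on $V$, and maps isomorphically to $F\oplus F[1]$ on $C$. By \eqref{eq:supp}, $C\cap\supp\bar Q=C\cap\supp F$.

Let $O$ be the interior of a compact polyhedral neighborhood of this compact set, and let $G$ be the extension by zero of $\bar Q|_O$. Near a frontier point of $O$ in $V$ the complex $G$ is polyhedral, and near a frontier point in $C$ it is zero. So $G\in\F(Y)$, and $G\to\bar Q\to F\oplus F[1]$ is the required morphism.
\end{proof}

An \emph{open pair} $(Y,U)$ is an ENR with an open subset. Put $C=Y-U$. Let $\F(Y,U)$ be the Verdier quotient of $\F(Y)$ by the thick subcategory $\F(U)$. Let $\mathcal G(Y,C)$ be the category of germs along $C$: its objects are complexes $F$ of finite type on open neighborhoods of $C$ with $C\cap\supp F$ compact, and its morphisms are germs of morphisms.

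\begin{Lemma}\label{lem:germs}
The restriction functor $\F(Y,U)\to\mathcal G(Y,C)$ is an equivalence.
\end{Lemma}

\begin{proof}
Let $F$ be a germ, defined on an open set $O\supset C$. There is a closed neighborhood of $C$ in $O$ that meets $\supp F$ in a compact set. By Lemma~\ref{lem:cut} there is $s:G\to F\oplus F[1]$ with $G\in\F(O)$ that is an isomorphism near $C$. So every germ is a summand of one in the image.

Now let $F,F'\in\F(Y)$. Then $s$ is invertible in $\F(Y,U)$. A morphism $\varphi:F|_O\to F'|_O$ gives a morphism $(\varphi,0)s:G\to F'$ on $Y$. So $\varphi$ is the germ of the first component of $((\varphi,0)s)s^{-1}$, and the functor is full. If $\varphi$ is defined on $Y$ and vanishes on $O$, then $(\varphi,0)s=0$, so $\varphi=0$ in $\F(Y,U)$. Hence the functor is faithful.

It remains to show that $\F(Y,U)$ is idempotent complete. Give all categories their standard stable $\infty$-categorical enhancements, and let $\K$ be nonconnective K-theory \cite{Schlichting,BGT}. It is invariant under idempotent completion, commutes with filtered colimits, and takes Verdier quotients to long exact sequences. By the first part of the proof, $\K_*\F(Y,U)$ satisfies excision on open pairs.

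It is also homotopy invariant. Let $E=\bigoplus_J\Q_J$, where $J$ runs over all dyadic intervals $[i2^{-l},(i+1)2^{-l})\subset I$. The cohomology of $E$ on $[a,b]$ has one generator for each $J$ containing $b$. Only finitely many $J$ contain two given points, so $E$ is of finite type. Halving each interval gives an exact sequence $0\to E'\to E\to E''\to0$, where $E'$ is the sum over the left halves and $E''$ the sum over the right halves. But $E=\Q_{[0,1)}\oplus E'\oplus E''$. So $[\Q_{[0,1)}]=0$ in $K_0\F(I)$, and by symmetry $[\Q_{(0,1]}]=0$. Hence
\[
[\Q_{\{0\}}]=[\Q_I]=[\Q_{\{1\}}].
\]
By additivity, applied to the functors given by $\boxtimes$ with these sheaves, the two inclusions $Y\to I\times Y$ agree on $\K_*\F$. The case of pairs follows from the five lemma.

The usual induction now gives $\K_i\F(\R^l,\R^l-0)\cong\K_{i-l}(\Q)$, which is zero for $i<0$. Removing barycenters of maximal simplices one at a time, we find $\K_{-1}\F(P)=0$ for compact polyhedra $P$. The inclusion of a compact subset into the ENR $U$ factors through a compact polyhedron. So $\K_{-1}\F(U)=0$ as well.

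The category $\F(Y)$ is idempotent complete, so $K_0\F(Y)$ maps onto $K_0$ of the idempotent completion of $\F(Y,U)$. By Thomason's theorem \cite[Theorem~2.1]{Thomason}, a dense triangulated subcategory is determined by its image in $K_0$. Hence $\F(Y,U)$ is its own idempotent completion.
\end{proof}

\section{Comparison with Piecewise Linear Bordism}\label{sec:pl}

For an open pair let $W_n(Y,U)$ be Balmer's Witt group \cite{Balmer} of symmetric isomorphisms $F\cong DF[-n]$ in $\F(Y,U)$. External tensor products induce cross products on these groups \cite{GN}.

The groups $W_*$ form a homology theory with compact supports. Exactness is Balmer's localization theorem, which applies because $2$ is invertible; see \cite[\S2]{Woolf}. Excision follows from Lemma~\ref{lem:germs}. Homotopy invariance follows by taking cross products with the relation $[\Q_{\{0\}}]=[\Q_{\{1\}}]$ in $W_0(I)$, for which $\Q_I$ is a Lagrangian. Finally $W_n(\pt)$ is $W(\Q)$ if $4\mid n$, and is zero otherwise.

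We use two results from the pl theory.
\begin{itemize}
\item Sending $f:(P,\partial P)\to(Y,U)$ to $f_*\IC_P$ with its form defines a transformation of homology theories $\beta:\Opl_*\to W_*$. This is proved in \cite[\S5]{Woolf} with values in Witt groups of constructible complexes on polyhedra, and these map to $W_*$ compatibly with localization.
\item On a point, $\beta$ is an isomorphism in positive degrees and is the inclusion $\Z\to W(\Q)$ in degree zero \cite{Siegel}.
\end{itemize}

Let $X$ be an $m$-dimensional Witt space without boundary and let $C\subset X$ be compact. By Lemmas~\ref{lem:constr}, \ref{lem:IC} and~\ref{lem:germs}, the germ of $\IC_X$ defines a class $[\IC_X]_C\in W_m(X,X-C)$.

\begin{Lemma}\label{lem:mu}
There is a unique $\mu_{X,C}\in\Opl_m(X,X-C)$ with $\beta\mu_{X,C}=[\IC_X]_C$. These classes are compatible with shrinking $C$, with open embeddings, with disjoint unions and with products, and they change sign with the orientation. If $X$ is pl, then $\mu_{X,C}$ is represented by any compact pl Witt space with boundary in $X$ that is a neighborhood of $C$.
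\end{Lemma}

\begin{proof}
Both theories have compact supports, and ENRs have the homotopy types of locally finite, finite-dimensional polyhedra. So by \cite{Adams} the theories are represented by spectra, and $\beta$ by a map of spectra. Its cofiber $\mathbf C$ has $\pi_i\mathbf C=0$ for $i>0$. The group $\Gamma=\pi_0\mathbf C=W(\Q)/\Z$ is a direct sum of finite cyclic groups.

For any cyclic group $\Lambda$ we have
\[
H_i(X,X-C;\Lambda)=\varinjlim_{O\supset C}H_i^{BM}(O;\Lambda),
\]
where $O$ runs over open neighborhoods and $H^{BM}$ is Borel--Moore homology \cite[V]{Bredon}. These groups vanish for $i>m$, and hence so does $H_i(X,X-C)$ with any coefficients. The Atiyah--Hirzebruch spectral sequence for $\mathbf C$ therefore gives a natural exact sequence
\[
0\to\Opl_m(X,X-C)\xrightarrow{\ \beta\ }W_m(X,X-C)\to H_m(X,X-C;\Gamma).
\]
Let $o_C$ be the image of $[\IC_X]_C$ in the last group, projected to one cyclic summand $\Lambda$ of $\Gamma$. If $C$ is a point of the top stratum, then $[\IC_X]_C$ is the image of a disc under $\beta$, so $o_C=0$.

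In general choose a compact neighborhood $C'$ of $C$, with interior $O$. The class in $H_m^{BM}(O;\Lambda)$ induced by $o_{C'}$ vanishes at each point of the manifold $O\cap X_m$. So its restriction to that manifold is zero. This restriction is injective, because the complement has dimension $\leq m-2$. Hence $o_C=0$, and $\mu_{X,C}$ exists.

The other statements follow from the injectivity of $\beta$ and the corresponding statements for $[\IC_X]_C$. For products, apply Lemma~\ref{lem:IC}(ii) and (iii) both to the given spaces and to pl representatives of their classes. Any sign in the cross product of forms depends only on the dimensions, so it is the same in both cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:retract}]
Let $\xi=(X,p,f)$ be an $n$-cycle over $(Z,A)$. Put $O=\inte f^{-1}(A)$ and choose a compact set $C\supset\supp\xi$. Then
\[
(p,\id):(X,X-C)\longrightarrow(\R^k,\R^k-0)\times(X,O)
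\]
is a map of pairs. By the suspension isomorphism there is a unique $z\in\Opl_n(X,O)$ with
\[
(p,\id)_*\mu_{X,C}=[\R^k]\times z.
\]
Define $\rho(\xi)=f_*z$. Geometrically, represent $\mu_{X,C}$ by $\varphi:(P,\partial P)\to(X,X-C)$ with $P$ a pl Witt space. Then $z$ is the zero set of a close pl approximation of $p\varphi$ that is transverse to $0$.

By Lemma~\ref{lem:mu}, $\rho(\xi)$ is independent of $C$ and additive, and $\rho(-\xi)=-\rho(\xi)$. It is unchanged by shrinking, and by stabilization because $\mu_{\R\times X,0\times C}=[\R]\times\mu_{X,C}$. It is also unchanged by a homotopy of $p$ with supports in a fixed compact set. A linear change of $p$ multiplies it by a sign.

Suppose that $\xi$ bounds $(Y,q,g)$. With $u$ as in \eqref{eq:u}, consider the cycles
\[
(Y^+,(q,u+\lambda),g),\qquad0\leq\lambda\leq2.
\]
Their supports lie in the compact union of $\supp(Y,q,g)$ and $I\times\supp\xi$. For $\lambda=2$ there are no zeros. For $\lambda=0$ the cycle agrees with the stabilization of $\xi$, up to shrinking and a linear change. So $\rho(\xi)=0$, and $\rho$ is a well-defined natural homomorphism.

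To compare boundary operators, let $u$ be admissible for $\xi$ and take $C\supset\{p=0,\ u\leq0\}$. On $P$, approximate $p\varphi$ by a transverse pl map with zero set $N$. Then approximate $u\varphi$ by a pl function $u'$ transverse to $0$ on $N$. For close approximations, $N\cap\{u'\geq0\}$ maps into $O$, and $u'>0$ on $\partial N$. So $N\cap\{u'\leq0\}$ represents $\rho(\xi)$, and its boundary is $N\cap\{u'=0\}$. This boundary is the transverse zero set of $(p,u)\varphi$, which represents $\rho(\partial\xi)$. Hence $\partial\rho=\rho\partial$.

The last assertion of Lemma~\ref{lem:mu} gives $\rho\iota=\id$. For closed $X$ we have $\rho[X]=\mu_{X,X}$, which gives the product formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part (4)]
Let $w$ be the composite
\[
\Ost_n(Z)\xrightarrow{\ \rho\ }\Opl_n(Z)\to\Opl_n(\pt)\xrightarrow{\ \beta\ }W_n(\pt)\subset W(\Q).
\]
For closed $X$ we have $\beta\rho[X]=[\IC_X]_X$. The image of this class in $W_n(\pt)$ is the class of the form on the middle cohomology of $\IC_X$, which is the intersection form.
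\end{proof}

\section{Application to Singular L-Classes}\label{sec:L}

\begin{proof}[Proof of Corollary~\ref{cor:L}]
For (a), apply $\rho$ to Theorem~\ref{thm:main}(3) and use $\rho\iota=\id$. A cycle as in (b) lies in the kernel of $\iota$, which is zero.

For (c), recall that the L-classes of pl Witt spaces \cite{GM1,Siegel} define a natural homomorphism
\[
L_*:\Opl_n(Z)\to H_*(Z;\Q),\qquad[f:P\to Z]\mapsto f_*L_*(P).
\]
Put $L_*(X)=L_*(\rho[X])$. Invariance follows from Theorem~\ref{thm:main}(3), and agreement for pl spaces follows from $\rho\iota=\id$.

Let $g:X\to S^k$ with $2k>n+1$, and let $\alpha\in H^k(S^k)$ be the generator. By the definition of the pl classes, $\langle g^*\alpha,L_k(X)\rangle$ is the signature of the $k$-fold desuspension of $g_*\rho[X]$. The classes of \cite{Rabel} are defined by the same formula in Rabel's theory, after multiplying $X$ by a sphere if necessary. The map from that theory through $\Ost_*$ to $\Opl_*$ commutes with desuspension, signatures and products with spheres. So the two definitions agree.
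\end{proof}

In the same way, Siegel's transformation $\Opl_*\to KO_*[\frac12]$ gives every closed MHSS Witt space a homeomorphism-invariant class in $KO_n(X)[\frac12]$.

\begin{Remark}\label{rmk:open}
The strongest statement one could hope for is that both maps in $\Opl_*\to\Ost_*\leftarrow\Otop_*$ are isomorphisms. We have proved only that the first is split injective. We do not know whether $\Otop_*$ satisfies excision, or whether every MHSS Witt space $X$ is bordant over $X$ to a pl Witt space. If such a pl space exists, Theorem~\ref{thm:retract} shows that its class must be $\rho[X]$, so it is unique up to pl Witt bordism over $X$.
\end{Remark}

\appendix
\section{The Local Form of Quinn's Axioms}

We use the following result of Quinn and Hughes, see \cite[\S3]{QuinnHSS} and \cite[\S\S6--7]{Hughes}. Let $X$ satisfy Quinn's axioms, with finitely many components of strata, and let $S$ be a closed stratum. Then a neighborhood of $S$ deforms in $X$ into $S$, relative to $S$, preserving strata until the last moment. Moreover, consider the paths $\omega$ with $\omega(0)\in S$ and $\omega((0,1])$ in a single stratum other than $S$. Every homotopy of the initial points of a family of such paths lifts to a homotopy of the family, in which each path keeps its stratum.

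\begin{Lemma}\label{lem:local}
Let $X$ be filtered with manifold strata as in \S\ref{sec:defs}.
\begin{enumerate}[(i)]
\item Conditions (T) and (H) imply Quinn's axioms.
\item If the strata have finitely many components, Quinn's axioms imply (T) and (H), in any chart.
\end{enumerate}
\end{Lemma}

\begin{proof}
Fix a stratum $S$ and delete the lower strata, so that $S$ is closed.

(i) Choose a locally finite sequence of deformations $r^\alpha$ as in (T). Choose functions $\chi_\alpha:X\to I$ with compact supports in their domains, such that the interiors of the sets $\{\chi_\alpha=1\}$ cover $S$. Extend $y\mapsto r^\alpha_{t\chi_\alpha(y)}(y)$ by the identity, and let $R_t$ be the composite of these maps in order. All of them fix $S$, so near a point of $S$ only finitely many act. Hence $R$ is defined and continuous near $S$. It preserves strata for $t<1$, and $R_1$ sends a neighborhood of $S$ into $S$. This is tameness.

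Being a fibration is local in the base $S$. Choose $\chi:X\to I$ with compact support in $U$ and equal to $1$ near $x$. Let $\omega$ be a path in a homotopy link, and let $\gamma$ be a path in $S$ near $x$ that starts at $\omega(0)$. Then
\[
\omega_t(s)=h\big(\omega(s),\ \chi(\omega(s))(\gamma(t)-\gamma(0))\big),
\]
read as $\omega(s)$ outside $U$, is a lifting function.

(ii) Condition (T) is part of the quoted result. For $y\in U-S$ let $\omega_y(s)=r_{1-s}(y)$. Lifting one coordinate at a time gives a continuous family of paths $\omega_{y,v}$, $v\in B$, with $\omega_{y,0}=\omega_y$. The path $\omega_{y,v}$ starts at $r_1(y)+v$ and then runs in the stratum of $y$. By a partition of unity there is a continuous $\tau:(U-S)\times B\to(0,1]$ with $\tau(y,0)=1$ and
\[
\diam\omega_{y,v}([0,\tau(y,v)])<2\diam\omega_y(I).
\]
The right-hand side tends to zero as $y$ approaches a point of $U\cap S$. So $h(y,v)=\omega_{y,v}(\tau(y,v))$ extends continuously by $y+v$ on $U\cap S$. This is (H).
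\end{proof}

For a space with collared boundary, apply (ii) to the interior. Using a product chart in the collar and projecting then gives (T) and (H) on the boundary.

\end{document}
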